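\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\mc}{\mathcal}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{An elementary proof of the linear stability of the Skyrmion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creek, Donninger, Schlag, and Snelson showed with computer assistance that the linearization around the Skyrmion has no eigenvalues. We prove their theorem by hand, using a pointwise bound on the slope of the Skyrmion and one completion of a square.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Skyrme \cite{Sky61} modeled nucleons as solitons of a field $\R^{1,3}\to\mathbb S^3$. His Lagrangian is that of wave maps plus a quartic term, which keeps static configurations from lowering their energy by shrinking. A co-rotational field is described by a single angle $\psi(t,r)$, and the field equation reads
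\begin{equation}
\label{eq:evol}
(w\psi_t)_t-(w\psi_r)_r+\sin(2\psi)\left(1+\frac{\sin^2\psi}{r^2}+\psi_r^2-\psi_t^2\right)=0,
\qquad w=r^2+2\sin^2\psi.
\end{equation}
The \emph{Skyrmion} is the static solution $F_0\in C^\infty[0,\infty)$ with
\begin{equation}
\label{eq:bc}
F_0(0)=0,\qquad \lim_{r\to\infty}F_0(r)=\pi.
\end{equation}
It exists by \cite{KapLad83, McLTro91} and is unique by \cite{McLTro91}. No formula for it is available.

\subsection{The stability problem}
For a perturbation $\psi=F_0+(r^2+2\sin^2F_0)^{-1/2}\varphi$, the linearization of Eq.~\eqref{eq:evol} is $\varphi_{tt}+\mc A\varphi=0$, where
\[
\mc Af=-f''+\frac{2}{r^2}f+Vf,\qquad
V=-4a^2\frac{1+3a^2+3a^4}{(1+2a^2)^2},\qquad a(r)=\frac{\sin F_0(r)}{r},
\]
see \cite{CDSS17}. The operator $\mc A$ is self-adjoint on $L^2(0,\infty)$, and linear stability means that it has no negative eigenvalues. We give a new proof of the following result.

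\begin{theorem}[Creek, Donninger, Schlag, and Snelson \cite{CDSS17}]
\label{thm:main}
The point spectrum of $\mc A$ is empty. Hence the Skyrmion is linearly stable.
\end{theorem}

The proof uses nothing about $F_0$ beyond its definition. It also yields the explicit lower bound $\mc A\geq\frac14a^2$.

\subsection{Related work}
Numerical evidence for stability was given in \cite{HeuDroStr91, BizChmRos07}. The proof in \cite{CDSS17} approximates the transformed Skyrmion by a polynomial of degree $43$. It controls the error by interval arithmetic, an approximate Green function, and a contraction argument, and then verifies the integral criterion of \cite{GGMT76}. None of these steps is needed here.

The inequality in Lemma \ref{lem:P} is due to McLeod and Troy \cite{McLTro91}; see \cite[Lemma 2.1]{Jeo26} for its statement in the present normalization. We include a short proof. The closest recent work is that of Jeong \cite{Jeo26}, who proves uniqueness of static solutions and soliton resolution in every degree. For uniqueness, he writes the energy in terms of the inverse of the profile, following McLeod and Troy, and uses their inequality to place all static solutions in a region where the energy density is strictly convex. Transporting the Hessian back to the original variables offers another route to the positivity of $\mc A$. Our argument starts from the same inequality, but it needs no change of variables and no convexity, since a single differentiation leads from there to $\mc A\geq\frac14a^2$.

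Proving positivity by means of a Riccati inequality is a classical device that goes back to Legendre and Jacobi. Related decompositions are used for other solitons in \cite{INSZ14, LiMel17}. Our contribution is the choice \eqref{eq:b} of the multiplier, which is modeled on the factorization of the P\"oschl--Teller operator \cite{InfHul51}, with $-\cos F_0$ in the role of the hyperbolic tangent.

\subsection{Outline of the proof}
The attractive potential $V$ can beat the centrifugal term only where $\sin F_0$ is large. The point is that $F_0$ crosses this region too quickly for a bound state to form.
\begin{itemize}
\item Two identities show that the radial pressure of the Skyrmion is nonnegative. This bounds $F_0'$ from below.
\item By this bound, the function $b=\frac{1+3\cos F_0}{2r}$ satisfies $b'+b^2\leq\frac{2}{r^2}+V-\frac14a^2$. Expanding $\|f'-bf\|^2\geq0$ then excludes eigenvalues $\lambda\leq0$.
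\item Eigenvalues $\lambda>0$ are excluded in the usual way by the decay of the potential.
\end{itemize}
Appendix \ref{app}, which is not used in the proof, extends the theorem to higher degrees.

\subsection{Notation}
The norm and inner product of $L^2(0,\infty)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. By Weyl's limit point criterion, $-\frac{\d^2}{\d r^2}+\frac{\kappa}{r^2}$ is essentially self-adjoint on $C_c^\infty(0,\infty)$ for $\kappa\geq\frac34$ \cite[Theorems X.7, X.8, X.10]{ReeSim75}. Since $F_0(0)=0$, the functions $a$ and $V$ are bounded. Thus $C_c^\infty(0,\infty)$ is a core for $\mc A$.

\section{Preliminary identities}

\noindent We write $F=F_0$ and
\[ m:=\frac{1}{1+2a^2}\in(0,1]. \]
Since $4(1+3a^2+3a^4)=3(1+2a^2)^2+1$, the potential is
\begin{equation}
\label{eq:V}
V=-(3+m^2)a^2.
\end{equation}
With $w=r^2+2\sin^2F$, the static form of Eq.~\eqref{eq:evol} is
\begin{equation}
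\label{eq:sky}
(wF')'=\sin(2F)\,(1+a^2+F'^2).
\end{equation}
We define
\begin{equation}
\label{eq:P}
P:=wF'^2-2\sin^2F-\frac{\sin^4F}{r^2}=r^2\big[(F'^2-a^4)+2a^2(F'^2-1)\big].
\end{equation}
Up to a constant factor, $P/r^2$ is the radial pressure. Note that $P$ is continuous on $[0,\infty)$ with $P(0)=0$. Using Eq.~\eqref{eq:sky} and $w'=2r+2\sin(2F)F'$, we compute
\begin{align*}
(wF'^2)'=2F'(wF')'-w'F'^2&=2\sin(2F)(1+a^2)F'-2rF'^2,\\
\big(2\sin^2F+r^{-2}\sin^4F\big)'&=2\sin(2F)(1+a^2)F'-2ra^4.
\end{align*}
Subtraction gives the first of the identities
\begin{equation}
\label{eq:dP}
P'=2r(a^4-F'^2),\qquad (r^2P)'=4r^3a^2(F'^2-1),
\end{equation}
and the second follows from the first and Eq.~\eqref{eq:P}.

\section{Estimates for the Skyrmion}

\noindent The two identities let us follow a negative value of $P$ either toward the origin or toward infinity. Both cases lead to a contradiction.

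\begin{lemma}
\label{lem:P}
We have $P\geq0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $P(r_0)<0$, and let $(\alpha,\beta)$ be the component of $\{r>0:P(r)<0\}$ that contains $r_0$. Then $P(\alpha)=0$, and $P(\beta)=0$ if $\beta<\infty$. By Eq.~\eqref{eq:P},
\begin{equation}
\label{eq:max}
F'^2<\max\{1,a^4\}\quad\text{on }(\alpha,\beta).
\end{equation}
At any point of $(\alpha,\beta)$ where $a^2=1$ we therefore have
\[ \tfrac r2(a^2)'=aF'\cos F-a^2\leq|F'|-1<0. \]
Hence, once $a^2<1$ at some point of $(\alpha,\beta)$, this remains true up to $\beta$.

If $a(r_0)^2\geq1$, it follows that $a^2\geq1$ on $(\alpha,r_0]$. There $P'>0$ by \eqref{eq:dP} and \eqref{eq:max}. This gives $P(r_0)>P(\alpha)=0$, a contradiction.

If $a(r_0)^2<1$, then $a^2<1$ on $[r_0,\beta)$. There $(r^2P)'\leq0$ by \eqref{eq:dP} and \eqref{eq:max}, so
\begin{equation}
\label{eq:neg}
r^2P(r)\leq r_0^2P(r_0)<0\quad\text{for }r\in[r_0,\beta).
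\end{equation}
This forces $\beta=\infty$. For $r\geq r_0$ we have $-3\sin^2F\leq P<0$, and thus $P(r)\to0$ as $r\to\infty$. Since $P'\leq2r^{-3}\sin^4F$, we obtain
\[ -r^2P(r)=r^2\int_r^\infty P'(s)\,\d s\leq\sup_{s\geq r}\,\sin^4F(s)\to0\qquad(r\to\infty), \]
which contradicts \eqref{eq:neg}.
\end{proof}

\begin{corollary}
\label{cor:slope}
On $(0,\infty)$ we have $a>0$ and $F'\geq\frac23(1+m)a$.
\end{corollary}

\begin{proof}
If $F'(r_1)=0$ for some $r_1>0$, then $P(r_1)\geq0$ gives $\sin F(r_1)=0$. Uniqueness for the initial value problem for Eq.~\eqref{eq:sky} would make $F$ constant, contrary to \eqref{eq:bc}. So $F'$ has no zeros, and \eqref{eq:bc} yields $F'>0$ and $0<F<\pi$. In particular, $a>0$. Finally, $P\geq0$ and $m^2\leq m$ imply
\[ \frac{F'^2}{a^2}\geq\frac{2+a^2}{1+2a^2}=\frac{1+3m}{2}\geq\frac{(1+m)^2}{2}\geq\frac49(1+m)^2. \qedhere \]
\end{proof}

\section{Linear stability}

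\subsection{Completing the square}
The free equation $-f''+\frac{2}{r^2}f=0$ has the solutions $r^2$ and $r^{-1}$, with logarithmic derivatives $\frac2r$ and $-\frac1r$. We use $\cos F$ to pass from the first at the origin to the second at infinity, and set
\begin{equation}
\label{eq:b}
b(r):=\frac{1+3\cos F(r)}{2r}.
\end{equation}

\begin{proposition}
\label{prop:pos}
Every $f$ in the domain of $\mc A$ satisfies $\langle\mc Af,f\rangle\geq\frac14\|af\|^2$.
\end{proposition}

\begin{proof}
Differentiation gives
\[ b'+b^2=\frac{9\cos^2F-1}{4r^2}-\frac32aF'=\frac{2}{r^2}-\frac94a^2-\frac32aF'. \]
Hence, by Eq.~\eqref{eq:V} and Corollary \ref{cor:slope},
\[ W:=\frac{2}{r^2}+V-b'-b^2=\frac32aF'-\Big(\frac34+m^2\Big)a^2\geq\Big(\frac14+m-m^2\Big)a^2\geq\frac14a^2. \]
For $f\in C_c^\infty(0,\infty)$, an integration by parts shows that
\begin{equation}
\label{eq:square}
\langle\mc Af,f\rangle=\|f'-bf\|^2+\int_0^\infty W|f|^2\,\d r.
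\end{equation}
This proves the claim on a core. It extends to the domain of $\mc A$ because $a$ is bounded.
\end{proof}

\subsection{Absence of eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\mc Af=\lambda f$ with $f\neq0$. Then $\lambda$ is real, and we may take $f$ real. Since $a>0$, Proposition \ref{prop:pos} gives $\lambda>0$.

The function $f$ is a classical solution of $f''=(U-\lambda)f$ on $(0,\infty)$, where $U=\frac{2}{r^2}+V$. By Eq.~\eqref{eq:V} we have $|U|\leq\frac{2}{r^2}$. The quantity $E:=f'^2+\lambda f^2$ is positive, as $f$ is nontrivial, and it satisfies
\[ |E'|=2|Uff'|\leq\frac{2}{\sqrt\lambda\,r^2}E. \]
Thus $E(r)\geq e^{-2/\sqrt\lambda}E(1)>0$ for all $r\geq1$. On the other hand, $f$ and $f''$ belong to $L^2(1,\infty)$, and hence so does $f'$. So $E$ is integrable on $(1,\infty)$, a contradiction.
\end{proof}

\begin{remark}
Since $-4a^2\leq V\leq0$, Proposition \ref{prop:pos} also gives
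\[ \langle\mc Af,f\rangle\leq\|f'\|^2+2\|f/r\|^2\leq17\,\langle\mc Af,f\rangle. \]
The conserved energy of the linearized flow is therefore equivalent to the free energy.
\end{remark}

\appendix

\section{Higher degrees}
\label{app}

\noindent The multiplier \eqref{eq:b} is adapted to the range $0<F<\pi$. A more elaborate one works for every solution without critical points, whatever its boundary values. In this appendix $F$ is any solution of Eq.~\eqref{eq:sky}, and $a$, $m$, $V$, $\mc A$ are formed with this $F$.

\begin{proposition}
\label{prop:general}
Suppose that $v:=F'$ has no zeros on an open interval $I\subset(0,\infty)$. Set
\[ c:=\cos F,\quad N:=1+a^2+v^2,\quad k:=(1+m)\frac{ac}{v},\quad \theta:=1-\frac1N,\quad b:=\frac{k+\theta}{r}. \]
Then, on $I$,
\[ W:=\frac{2}{r^2}+V-b'-b^2=\frac{2a^2m^2(v^2-a^2)^2+(3+2m)(a^2+v^2-2avc)}{r^2N^2}>0. \]
\end{proposition}

\begin{proof}
Write $D=r\frac{\d}{\d r}$, $q=a/v$, and $u=avc$. We use $2a^2m=1-m$ throughout. The definition of $a$ and Eq.~\eqref{eq:sky} give $Da=cv-a$ and $Dv=-2m[v+ac(v^2-a^2-1)]$. Hence
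\[ q\,Dc=-\sin^2F,\qquad q\,Dm=2m(1-m)(q-c),\qquad Dq=(2m-1)q+(2-m)c-kq. \]
Applying the product rule to $k=(1+m)cq$ and using Eq.~\eqref{eq:V}, we find
\begin{align*}
Dk+k^2-k&=(2-m+m^2)c^2-(1+m)\sin^2F-2(1-m)cq\\
&=2+r^2V-m(1-m)-2(1-m)cq.
\end{align*}
Therefore
\[ r^2W=m(1-m)+2(1-m)cq-2k\theta+\theta-\theta^2-D\theta. \]
Here $2(1-m)cq-2k\theta=4mcq[a^2-(1+a^2)\theta]=-4mu/N$. Moreover, $D\theta=N^{-2}DN$ with $DN=2u-2a^2-4m[v^2+u(v^2-a^2-1)]$. It follows that
\begin{align*}
r^2N^2W&=2a^2m^2N^2-4muN+N-1-DN\\
&=2a^2m^2N^2+3a^2+(1+4m)v^2-(6+4m)u.
\end{align*}
From $mN=1+m(v^2-a^2)$ we get
\[ 2a^2m^2N^2=2a^2+2(1-m)(v^2-a^2)+2a^2m^2(v^2-a^2)^2, \]
and the formula follows. Finally, $a^2+v^2-2avc=(v-ac)^2+r^2a^4>0$ because $v\neq0$.
\end{proof}

\begin{corollary}
Let $F\in C^\infty[0,\infty)$ solve Eq.~\eqref{eq:sky} with $F(0)=0$ and $\lim_{r\to\infty}F(r)=n\pi$ for an integer $n\geq1$. Then $\mc A$ has no eigenvalues.
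\end{corollary}

\begin{proof}
At infinity, the proof of Lemma \ref{lem:P} uses only $\sin F\to0$. So $P\geq0$, and $F'$ has no zeros on $(0,\infty)$, as in Corollary \ref{cor:slope}. Eq.~\eqref{eq:square} holds with $b$ and $W$ from Proposition \ref{prop:general}. By Fatou's lemma, $\langle\mc Af,f\rangle\geq\int_0^\infty W|f|^2\,\d r>0$ for every $f\neq0$ in the domain of $\mc A$. Positive eigenvalues are excluded as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
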